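\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{problem*}{Open Problem}
\newcommand{\CK}{\mathrm{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}

\title{The Exact Trade-off Between Block Complexity and Resource-Bounded Kolmogorov Complexity of Multidimensional Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Destombes and Romashchenko constructed effective shifts on $\Z^2$ that have only polynomially many $n\times n$ patterns, none of which can be compressed well in a prescribed computable time. We find the optimal form of their theorem, up to a constant factor, for every rational exponent $c>1$ and every dimension. On $\Z^2$, with block complexity $O(n^c)$, the largest time-bounded Kolmogorov complexity that can be forced on all patterns of all sizes is $\Theta(n^{1-1/c}\log^{1/c}n)$ for $c<3$ and $\Theta(n^{2-4/c}\log^{2/c}n)$ for $c\ge3$. We also locate, up to a power of the logarithm, the block complexity at which effective non-sofic shifts appear. On $\Z^2$ they exist with block complexity $O(\omega(n)\,n^4/\log^2n)$, where $\omega$ is any computable function increasing to infinity, and they do not exist with block complexity $O(n^4/\log^{4+\epsilon}n)$.
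\end{abstract}

\section{Introduction}

A \emph{shift} on $\Z^d$ is a non-empty set of colorings of the grid, over a finite alphabet, that is defined by forbidding some finite patterns. Shifts are classified by how hard they are to specify:
\begin{itemize}
\item a \emph{shift of finite type} (SFT) needs only finitely many forbidden patterns;
\item a \emph{sofic} shift \cite{weiss} is a letter-to-letter image of an SFT;
\item an \emph{effective} shift has a recursively enumerable set of forbidden patterns.
\end{itemize}
Each class is strictly contained in the next one. For $d=1$, finite automata explain which effective shifts are sofic.

\bigskip
\noindent\textbf{Multidimensional shifts.}
No comparable explanation is known for $d\ge2$. Here the sofic shifts include substitutive shifts \cite{mozes}, constant extensions of effective one-dimensional shifts \cite{as13,drs}, seas of squares \cite{westrick}, and effective shifts with very few non-blank letters \cite{thesis}. Callard, Guillon, Paviet Salomon and Vanier \cite{cgpv} recently unified these examples by a criterion for substitutions on growing alphabets. In the opposite direction, the counting arguments of Pavlov \cite{pavlov} and of Kass and Madden \cite{km} prove non-soficness only for shifts with very many patterns.

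Destombes and Romashchenko \cite{dr} showed that many patterns are not needed. By \cite[Theorem~4]{dr}, for every $\epsilon>0$ and every computable $T$ there is an effective shift on $\Z^2$ in which all $n\times n$ patterns $P$ satisfy
\[
\CK(P)=O(\log n)\qquad\text{and}\qquad \CK^{T(n)}(P)=\Omega(n^{2-\epsilon}).
\]
Here $\CK$ and $\CK^{T}$ are the plain and the time-bounded Kolmogorov complexity. The first bound says that the shift has $O(n^c)$ patterns of size $n\times n$, for an unspecified $c$. For a suitable $T$, the second implies that it is not sofic. They also proved that $n^{2-\epsilon}$ cannot be replaced with $n^2$. This leaves two questions. What is the best second bound for a given $c$? And how few patterns can an effective non-sofic shift have?

\begin{example}[one marker per square]
The following informal computation suggests the exponents. Cut the plane into $t\times t$ squares and put one marker in each. Repeat the arrangement with period $n$, and otherwise make it incompressible. There are about $n^2$ patterns of size $t\times t$, so we can afford $n^2\approx t^c$. An $n\times n$ pattern then carries about $(n/t)^2\log t\approx n^{2-4/c}\log n$ bits. This treats a single size $n$. To treat all sizes we must superimpose all scales, and markers of comparable scales have to be kept apart. Sharing the area among these scales turns the factor $\log n$ into $\log^{2/c}n$.
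\end{example}

In this paper we answer the first question completely. In dimension $d$ the optimal bound is
\begin{equation}\label{eq:g}
g_c(n)=\max_{1\le m\le d}\; n^{\,m-m^2/c}\,(\log n)^{m/c},
\end{equation}
up to a constant factor (Theorem~\ref{th:main}). In particular, the logarithmic loss in the example cannot be avoided. If only infinitely many sizes have to be complex, the optimal logarithmic factor is $\log n$ (Theorem~\ref{th:io}).

We answer the second question up to a power of the logarithm. Effective non-sofic shifts exist as soon as the permitted number of patterns grows faster than $n^{d^2}/\log^dn$, and this is exactly the limit of the method of \cite{dr} (Corollary~\ref{cor}). On the other hand, every effective shift with $O(n^{d^2}/\log^{2d(d-1)+\epsilon}n)$ patterns is sofic (Theorem~\ref{th:sofic}). We do not close the gap between these two bounds.

\begin{remark}
We borrow several ideas. The use of the first string that is incompressible in a given time comes from \cite{dr}. Our compression scheme is a variant of block trees \cite{bggn}, with the count of first occurrences used in \cite{knp,cm}. We combine it with a conditional form of the interval coding of Elias \cite{elias}. The selection of windows in Lemma~\ref{l:entries} is in the spirit of synchronizing sets \cite{kk}, and Lemma~\ref{l:mesh} is classical permutation routing \cite{ba}.
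\end{remark}

Section~\ref{s:prelim} fixes the notation. Section~\ref{s:main} proves the trade-off and constructs the non-sofic shifts. Section~\ref{s:sofic} proves the sufficient condition for soficness, using three lemmas whose proofs are in the appendices.

\section{Preliminaries}\label{s:prelim}

\paragraph{Shift spaces}
Let $B_n=\{0,\dots,n-1\}^d$. A \emph{pattern of size $n$} is a coloring of $B_n$. It is \emph{admissible} for a shift $\cS$ if it occurs in a configuration of $\cS$. The \emph{block complexity} $p(n)$ is the number of admissible patterns of size $n$. The cube $v+B_t$ has \emph{corner} $v$, and it is \emph{aligned} if $v\in t\Z^d$. Distances are taken in the maximum norm, and $x[y,r]$ is the window of $x$ with center $y$ and radius $r$. Logarithms are binary.

Products of sofic shifts, their intersections with SFTs, and their letter-to-letter images are sofic. So is the extension of a sofic shift that is constant along additional axes. We use two known theorems.
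\begin{itemize}
\item (Mozes \cite{mozes}, see also \cite{as14}.) Let a substitution $s$ map each letter to a $\beta\times\beta$ pattern, $\beta\ge2$. The configurations on $\Z^2$ all of whose finite patterns occur in the patterns $s^k(a)$ form a sofic shift.
\item (Durand, Romashchenko and Shen \cite{drs}; Aubrun and Sablik \cite{as13}; both improving \cite{hochman}.) If $\cS$ is an effective shift on $\Z$, then the configurations on $\Z^2$ whose rows are all equal to one element of $\cS$ form a sofic shift.
\end{itemize}

\paragraph{Computability and Kolmogorov complexity}
We fix an optimal universal machine as in \cite{lv}. Then $\CK(P)$ is the length of a shortest program printing $P$, and $\CK^T(P)$ is the same for programs that stop within $T$ steps. Patterns are written row by row. We allow polynomial overhead in all simulations.

By compactness, the non-admissible patterns of an effective shift are enumerable. If $p(n)\le f(n)$ for a computable integer function $f$, we can discard such patterns until at most $f(n)$ patterns of size $n$ remain. Hence for effective shifts the bound $p(n)=O(n^c)$ is equivalent to the bound $\CK(P\,|\,n)\le c\log n+O(1)$ on the conditional complexity of admissible patterns. In particular, it implies $\CK(P)=O(\log n)$.

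We need only the following weak form of the obstacle to soficness.

\begin{proposition}[\cite{dls,dr}]\label{p:dls}
For every $n$, a sofic shift on $\Z^d$ has an admissible pattern $P$ of size $n$ with $\CK^{2^{O(n^d)}}(P)=O(n^{d-1})$.
\end{proposition}
\begin{proof}
Take a configuration of a covering SFT with nearest-neighbor constraints, and record the letters adjacent to $B_n$. Find the first legal filling of $B_n$ by exhaustive search, and project it.
\end{proof}

\section{Block complexity sets an exact limit on resource-bounded Kolmogorov complexity}\label{s:main}

Fix $d\ge1$ and a rational $c>1$. Let $g_c$ be given by \eqref{eq:g}, and let $\alpha=\max_{1\le m\le d}(m-m^2/c)$. Note that $\alpha>0$. We write $T_0$ for the polynomial running time of the decoder in Section~\ref{s:upper}.

\begin{theorem}\label{th:main}
\textup{(a)} For every computable $T$ there is an effective binary shift on $\Z^d$ with $p(n)=O(n^c)$ such that, for all large $n$, every admissible pattern $P$ of size $n$ satisfies $\CK^{T(n)}(P)=\Omega(g_c(n))$.

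\textup{(b)} Every shift on $\Z^d$ with $p(n)=O(n^c)$ has, for infinitely many $n$, an admissible pattern $P$ of size $n$ with $\CK^{T_0(n)}(P)=O(g_c(n))$.
\end{theorem}

For example, in the plane the bound $\Omega(n^{2-\epsilon})$ of \cite{dr}, with $\epsilon\le1$, is attainable if and only if $c\ge4/\epsilon$. The next theorem is the optimal form of the variant \cite[Theorem~4$'$]{dr}.

\begin{theorem}\label{th:io}
\textup{(a)} For every computable $T$ there is an effective binary shift on $\Z^d$ with $p(n)=O(n^c)$ such that, for infinitely many $n$, every admissible pattern $P$ of size $n$ satisfies $\CK^{T(n)}(P)=\Omega(n^\alpha\log n)$.

\textup{(b)} In every shift on $\Z^d$ with $p(n)=O(n^c)$, all admissible patterns $P$ of size $n$ satisfy $\CK^{T_0(n)}(P)=O(n^\alpha\log n)$.
\end{theorem}

The same arguments give the following.

\begin{corollary}\label{cor}
Let $d\ge2$.

\textup{(a)} For every computable non-decreasing unbounded $\omega:\mathbb N\to\mathbb N$ there is an effective non-sofic shift on $\Z^d$ with $p(n)=O(\omega(n)\,n^{d^2}/\log^dn)$.

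\textup{(b)} If $p(n)=O(n^{d^2}/\log^dn)$, then all admissible patterns $P$ of size $n$ satisfy $\CK^{T_0(n)}(P)=O(n^{d-1})$.
\end{corollary}

\subsection{Shifts in which all patterns are complex}

Let $f_1,f_2,\dots$ be a computable sequence of positive integers with $\log f_j=O(j)$. Assume that $f_{j+1}\ge2^{c_0}f_j$ for some $c_0>d$ and all large $j$. We use a set $\cJ$ of \emph{levels}, starting at a large $j_0$, in one of two settings:
\begin{itemize}
\item \emph{dense}: $\cJ=\{j: j\ge j_0\}$, and $q_j$ is the least power of two that is at least $4j$;
\item \emph{sparse}: $\cJ$ consists of the powers of two from $j_0$ on, and $q_j=1$ for all $j$.
\end{itemize}
For every $j$, let $n_j$ be the largest power of two with $n_j^d\le q_jf_j$.

\begin{proposition}\label{p:construction}
In either setting, for every computable $T$ there is an effective binary shift on $\Z^d$ such that
\begin{itemize}
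\item[(i)] $p(t)=O(f_{\lceil\log t\rceil+2})$;
\item[(ii)] if $j\in\cJ$ and $n_j\le n\le n_{j+1}$, then every admissible $P$ of size $n$ has $\CK^{T(n)}(P)=\Omega(j\,f_j\,2^{-dj})$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix rationals with $\max\{1/2,\,d/c_0\}<\theta<\theta'<1$, and put $w_j=n_j/q_j$. We have $w_i=\Omega(2^{c_0i/d}/i)$. So, for large $j_0$, the number $2^j$ divides $w_i$ whenever $i\in\cJ$ and $i\ge\theta j$.

We first reserve room for each level. By induction on $j\in\cJ$, we choose a family of stripes
\[
Y_j=\{z\in\Z^d:\ \lfloor z_1/w_j\rfloor\equiv r_j \pmod{q_j}\}.
\]
Let $V_j$ be the union of the $Y_i$ with $i\in\cJ$ and $\theta j\le i<j$. It is empty in the sparse setting. In the dense setting its density is at most $\sum_{j/2<i<j}1/(4i)\le1/4$. So we can take the least $r_j\ge0$ for which $Y_j\setminus V_j$ has density at least $1/(2q_j)$.

The set $Y_j\setminus V_j$ is $n_j$-periodic and is a union of aligned cubes of side $2^j$. We call them the \emph{active cubes} of level $j$. Their number modulo $n_j$ is
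\[
M_j=\Theta\big(n_j^d/(q_j2^{dj})\big)=\Theta(f_j2^{-dj}).
\]
The \emph{slots} of an active cube with corner $v$ are the points of $2^{\lceil\theta'j\rceil}\Z^d$ in $v+[2^{j-2},\,3\cdot2^{j-2})^d$.

\begin{claim}\label{c:sep}
Let $y$ and $y'$ be slots of different active cubes, of levels $j\ge i$ respectively. Their distance is at least $2^{i-2}$. If $i\ge\theta j$, it is at least $2^{j-2}$.
\end{claim}
\begin{proof}
If $i\ge\theta j$, then $y'$ lies outside the cube of $y$, while $y$ is in the central part of that cube. If $i<\theta j$, then $y\in2^i\Z^d$, while $y'$ is in the central part of an aligned cube of side $2^i$.
\end{proof}

We put a \emph{marker} in one slot of each active cube of level $j$, with period $n_j$. The possible choices correspond to the binary strings of length
\[
L_j=M_j\,d\,(j-1-\lceil\theta'j\rceil)=\Theta(jf_j2^{-dj}).
\]
We take the first string $R_j$ of this length with $\CK^{T_j}(R_j)\ge L_j$, where $T_j$ is a computable bound fixed below. Such a string exists by counting, and we can find it. For $J\le\infty$, let $x^{(J)}$ be the indicator of the markers of levels at most $J$. For finite $J$ it is computable and $n_J$-periodic.

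Given $t$, put $s=\lceil\log t\rceil+2$. Consider a window of size $t$ in some $x^{(J)}$ that contains a marker. Let $y$ be a marker of the highest level $j$ in it. Distances in the window are less than $2^{s-2}$, so Claim~\ref{c:sep} leaves two cases.
\begin{itemize}
\item[(A)] $j\le s$. The window equals the window of $x^{(j)}$ at the same place.
\item[(B)] $j>s$. The window equals the window of $x^{(h)}$ at the same place with the marker $y$ added, where $h=\min\{s,\lfloor\theta j\rfloor\}$.
\end{itemize}

\begin{claim}\label{c:count}
The configurations $x^{(J)}$ together contain $O(f_s)$ patterns of size $t$.
\end{claim}
\begin{proof}
There are $t^d$ positions for $y$ inside the window. In case (A) it remains to specify $j$ and one of $M_j$ markers modulo $n_j$. In case (B) it remains to specify $h$ and $y\bmod n_h$. Since $j\ge h/\theta$, the coordinates of $y$ are divisible by $2^{\lceil h\theta'/\theta\rceil}$. So the number of residues is at most
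\[
1+n_h^d\,2^{-dh\theta'/\theta}=O(f_h2^{-dh}),
\]
because $q_h=O(h)$ and $\theta'>\theta$. The numbers $f_h2^{-dh}$ grow at least geometrically. Hence the total is $O(t^df_s2^{-ds})=O(f_s)$.
\end{proof}

Let $J(t)$ be the least $J\in\cJ$ with $\theta J>s$ and $2^{\theta'J}\ge n_s$. Define $\cS$ by forbidding, for each $t$, the patterns of size $t$ that do not occur in $x^{(J(t))}$. This is a decidable set of patterns, and Claim~\ref{c:count} gives (i).

We check that $\cS$ contains $x^{(\infty)}$. A window of size $t$ with no marker above level $J(t)$ is a window of $x^{(J(t))}$. Otherwise we are in case (B), with $h=s$ and $y\equiv0\pmod{n_s}$. The same is true of the window placed in the same way around a marker of level $J(t)$ in $x^{(J(t))}$. So these two windows are equal.

It remains to prove (ii). An admissible $P$ of size $n\ge n_j$ occurs in $x^{(J(n))}$, and $J(n)\ge j$. This occurrence covers all residues modulo $n_j$. By Claim~\ref{c:sep}, a slot of level $j$ holds no marker of another level. So we can read $R_j$ from $P$, given $j$ and the position of the occurrence modulo $n_j$. These data take $O(j)$ bits, and the reading procedure does not depend on the bounds $T_i$. We can therefore choose a computable $T_j$ such that
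\[
L_j\le\CK^{T_j}(R_j)\le\CK^{T(n)}(P)+O(j)
\]
for all $n_j\le n\le n_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main}(a) and~\ref{th:io}(a)]
For large $n$, the maximum in \eqref{eq:g} is attained at a fixed $m<c$, and $\alpha=m-m^2/c$. Apply Proposition~\ref{p:construction} in dimension $m$ with $f_j=\lceil2^{cj}\rceil$. Then $p(n)=O(n^c)$.

In the dense setting every large $n$ lies between some $n_j$ and $n_{j+1}$, so $n^m=\Theta(j2^{cj})$. The bound in (ii) is then of order $n^m2^{-mj}=\Theta(n^\alpha(\log n)^{m/c})$. In the sparse setting we take $n=n_j$. Then $n^m=\Theta(2^{cj})$, and the bound is of order $n^\alpha\log n$.

Finally, extend the shift to $\Z^d$ constantly along the other axes. This preserves effectiveness and block complexity. An $m$-dimensional face of a pattern can be extracted in polynomial time, so it is enough to start with a larger computable $T$.
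\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}(a)]
We may assume that $\omega\ge1$. Put $\omega_j=\min\{j,\omega(\lceil2^{j-3}\rceil)\}$. Use the sparse setting with $f_j=\lceil\omega_j2^{d^2j}/j^d\rceil$ and $T(n)=2^{n^{d+1}}$. Property (i) gives the required block complexity. For $n=n_j$ we have $n^d=\Theta(f_j)$, so by (ii) all admissible patterns of size $n$ have time-bounded complexity
\[
\Omega(j\,n^d2^{-dj})=\Omega(\omega_j^{1/d}\,n^{d-1}).
\]
By Proposition~\ref{p:dls}, the shift is not sofic.
\end{proof}

\subsection{Compression in polynomial time}\label{s:upper}

Let $\cS$ be any shift and $n$ a power of two. We encode the pattern $P=x|_{B_n}$, where $x\in\cS$. Order $\Z^d$ by the sum of the coordinates, breaking ties lexicographically. This order $\prec$ is invariant under translations.

\paragraph{Blocks and classes}
A \emph{block} is an aligned cube $v+B_t\subseteq B_n$, where $t$ is a power of two. Put $\delta_i=\min\{v_i,\,n-t-v_i\}/t$. The coordinate $i$ of the block is \emph{extreme} if $\delta_i<2$, and \emph{inner} if $\delta_i\ge d+3$.

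A \emph{class} consists of all blocks with the same side $t$, the same set $I$ of inner coordinates, and the same values of $v_i$ for $i\notin I$. There are $O(1)$ classes for each $t$. The \emph{dimension} of the class is $m=|I|$. Let $G$ be the set of its corners, so that $|G|\le(n/t)^m$. Let $F\supseteq I$ be the set of its non-extreme coordinates.

For an interval $K$, write $K^F$ for the integer vectors with entries in $K$ on $F$ and zero elsewhere. For each class with $m\ge1$, choose a vector $U\in[0,t)^F$ and put
\[
S_U=G+[-t,2t)^F-U .
\]
This set contains $G+(-t,t)^F$. Let $e$ be the unit vector of the first inner coordinate. For $u\in S_U$, define the \emph{content} $b(u)$ and the \emph{context} $a(u)$ as the patterns of $x$ on $u+B_t$ and on $u-dte+B_t$. Both cubes lie in $B_n$.

A point $u\in S_U$ is \emph{new} if the pair $(a(u),b(u))$ occurs at no earlier point of $S_U$. In this case we put $r(u)=1$. Otherwise, let $u'$ be the last earlier point with this pair. The \emph{rank} $r(u)$ is then the number of $u''\in S_U$ with $u'\preceq u''\prec u$ and $a(u'')=a(u)$. A block is \emph{new} if its corner is new or its class has dimension $0$.

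\paragraph{The code}
Starting from $B_n$, split every new block of side $t>1$ into its $2^d$ children. The code contains:
\begin{itemize}
\item $n$ and the vectors $U$, in $O(\log^2n)$ bits;
\item the resulting tree and the letters of its new leaves, in $O(1)$ bits per node;
\item the rank $r$ of the corner of each remaining leaf, in $O(1+\log r)$ bits, which is always $O(\log n)$.
\end{itemize}
The decoder restores the cells in the order $\prec$. Suppose it reaches the corner $v$ of a leaf that is not new. For $u\preceq v$, every cell of the context of $u$ has a smaller coordinate sum than $v$. So all these contexts are already known, and the rank identifies the earlier occurrence $u'$. Each cell $v+z$ of the leaf is then copied, in its turn, from $u'+z\prec v+z$. This takes polynomial time $T_0(n)$.

\begin{claim}\label{c:new}
For every $U$, a class with $m\ge1$ has at most $p((d+2)t)/t^{|F|}$ new blocks.
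\end{claim}
\begin{proof}
For a new corner $v$ and $z\in[0,t)^F$, take the pattern of size $(d+2)t$ in $x$ with corner $v-z-dte$. It contains the context and the content of $v$. The points $v-z$ are distinct. Suppose that two of these patterns are equal, with $v-z\prec v'-z'$. Then the pair of $v'$ also occurs at $v-z+z'$, which lies in $S_U$ and precedes $v'$. This is impossible, so all the patterns are different.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:io}(b) and Corollary~\ref{cor}(b)]
Every admissible pattern extends to one whose size is the next power of two. So let $n$ be a power of two. Every node except the root is a child of a new block. By Claim~\ref{c:new}, the length of the code is
\begin{equation}\label{eq:worst}
O(\log n)\cdot\sum_{m=0}^d\ \sum_{t=1,2,4,\dots,n}\frac{\min\{n^m,\ p((d+2)t)\}}{t^m}.
\end{equation}
Let $p(t)=O(t^c)$. If $m=0$ or $m\ge c$, the inner sum is $O(\log n)$. Otherwise, splitting it at $t=n^{m/c}$ gives two geometric series, with total $O(n^{m-m^2/c})$. This proves the theorem.

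For the corollary, the terms with $m<d$ contribute $o(n^{d-1})$ to \eqref{eq:worst}, by the same estimate with $c=d^2$. For $m=d$ we split at $t=(n\log n)^{1/d}$. Both parts of the inner sum are then $O(n^{d-1}/\log n)$.
\end{proof}

To prove Theorem~\ref{th:main}(b), we show that at most scales a typical rank needs only $O(1)$ bits. Fix a translation-invariant probability measure $\mu$ on $\cS$. Let $H(t)\le\log p(t)$ be the entropy of $x|_{B_t}$, and put $\Delta(t)=H(2^dt)-H(t)$.

\begin{claim}\label{c:rank}
Let $x$ have distribution $\mu$, and let $U$ be uniform and independent of $x$. For a class with $m\ge1$,
\[
\mathbb E\sum_{v\in G}\log r(v)\le3^d\,|G|\,\Delta(t).
\]
\end{claim}
\begin{proof}
First consider ranks in $S_0$. Let a context $a$ occur $N_a$ times in $S_0$, and a pair $(a,b)$ occur $N_{ab}$ times. The ranks of the occurrences of this pair add up to at most $N_a$. By concavity and Gibbs' inequality,
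\[
\sum_{u\in S_0}\log r(u)\le\sum_{a,b}N_{ab}\log\frac{N_a}{N_{ab}}\le\sum_{u\in S_0}\log\frac1{\mu(b(u)\mid a(u))}.
\]
The expectation of the right-hand side is $|S_0|\,H(b\mid a)$. A context and its content fit in a cube of side $(d+1)t\le2^dt$, so $H(b\mid a)\le\Delta(t)$.

By invariance, the rank of $v$ in $S_U$ has the same distribution as the rank of $v+U$ in $S_0$. As $v$ and $U$ vary, the points $v+U$ are distinct points of $S_0$. So the expectation in the claim is at most $t^{-|F|}|S_0|\Delta(t)\le3^d|G|\Delta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Put $t_m=(n^m/\log n)^{1/c}$. Then $(n/t_m)^m$ is the $m$-th term in \eqref{eq:g}. We charge each node of the tree to its parent. The parents are new blocks, and they are of four kinds.

\emph{Dimension $m=0$ or $m\ge c$.} There are $O(1)$ such blocks for each $t$. Their children cost $O(\log^2n)$ bits in total. In the remaining cases $1\le m<c$.

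\emph{$F\ne I$.} By Claim~\ref{c:new}, for each $t$ the number of such blocks is
\[
O\big(\min\{(n/t)^m,\ t^{c-m-1}\}\big)=O\big(1+n^{m-m^2/(c-1)}\big).
\]
Their children cost $o(n^\alpha)$ bits in total.

\emph{$F=I$ and $t\le t_m$.} There are $O(t^{c-m})$ such blocks for each $t$. Their children cost $O(t_m^{c-m}\log n)=O((n/t_m)^m)$ bits in total.

\emph{$F=I$ and $t>t_m$.} An inner coordinate stays inner in a child, and an extreme coordinate cannot become inner. So the children belong to classes of dimension exactly $m$. By Claim~\ref{c:rank}, for each $t$ their expected cost is $O\big((n/t)^m(1+\Delta(t/2))\big)$.

Altogether, the expected length of the code is $O\big(g_c(n)(1+R(n))\big)$, where
\[
R(n)=\sum_{1\le m\le d,\ m<c}\ \ \sum_{t_m<t\le n}(t_m/t)^m\,\Delta(t/2)
\]
and $t$ runs over powers of two. We sum $R(2^\nu)$ over $M\le\nu<2M$, for large $M$. The numbers $t_m$ grow geometrically with $\nu$, so each $\Delta(t/2)$ gets a bounded total coefficient. The values of $\Delta$ then telescope:
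\[
\sum_{M\le\nu<2M}R(2^\nu)=O\Big(\sum_{s<2M}\Delta(2^s)\Big)=O\big(H(2^{2M+d})\big)=O(M).
\]
Hence $R(2^\nu)=O(1)$ for some $\nu\in[M,2M)$. For $n=2^\nu$, some admissible pattern has a code of length $O(g_c(n))$.
\end{proof}

\section{Slightly lower block complexity implies soficness}\label{s:sofic}

\begin{theorem}\label{th:sofic}
Let $d\ge2$ and $\epsilon>0$. Every effective shift on $\Z^d$ with
\[
p(n)=O\big(n^{d^2}/\log^{2d(d-1)+\epsilon}n\big)
\]
is sofic.
\end{theorem}

Thus an effective shift on $\Z^2$ is sofic if its patterns satisfy $\CK(P\,|\,n)\le4\log n-(4+\epsilon)\log\log n+O(1)$. A sufficient condition in terms of resource-bounded complexity was asked for in \cite{dr}. Ours uses plain complexity, so it also applies under any time bound.

In the proof, every dyadic cube names a pattern in a computable list. We check that the names of a cube and of its children agree by looking up a table. These lookups run on the following kind of device.

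\begin{definition}\label{d:layers}
A \emph{phase} is a vector $\xi$ of $d$ two-adic integers. It gives a cell $y$ the \emph{coordinates} $y+\xi$. For a power of two $\sigma$, a \emph{$\sigma$-cube} is a cube of side $\sigma$ whose corner has coordinates divisible by $\sigma$.

Let $\sigma_j$ be a non-decreasing sequence of powers of two. A \emph{layered system} has layers $j\ge j_0$. The \emph{processors} of layer $j$ are the $\sigma_j$-cubes. Each has the same fixed number of \emph{registers}, which hold non-negative integers. The system specifies three kinds of constraints.
\begin{itemize}
\item \emph{Advice.} Some registers have prescribed values. Each depends only on $j$ and on one coordinate of the corner, modulo a power of two. The values and the moduli are computable.
\item \emph{The rule.} A fixed Boolean combination of integer linear inequalities relates the registers of a processor, of its $2d$ neighbors, and of the processor of the next layer that contains it.
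\item \emph{The base condition.} A fixed condition relates the registers of each processor of layer $j_0$ to the letters of a configuration $x$ within a bounded distance.
\end{itemize}
A \emph{certificate} for $x$ is an assignment of all registers that satisfies these constraints.
\end{definition}

\begin{lemma}\label{l:layers}
For $d\ge2$ and $\gamma>2$ there is a computable non-decreasing sequence of powers of two $\sigma_j=O(j^\gamma)$ with the following property. A shift $\cS$ is sofic if there are a layered system with these $\sigma_j$ and an integer $W$ such that
\begin{itemize}
\item[(i)] for every phase, each $x\in\cS$ has a certificate whose registers in layer $j$ are less than $2^{Wj}$;
\item[(ii)] every configuration that has a certificate for a phase with no component in $\Z$ belongs to $\cS$.
\end{itemize}
\end{lemma}

The next lemma keeps the number of different lookups small. Put $\rho=4d^2+2$.

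\begin{lemma}\label{l:entries}
Let $p(n)=O(n^{d^2})$ and let $t$ be large. To every admissible pattern $w$ of radius $(2\rho-1)t$, centered at $0$, we can assign an admissible pattern $E(w)$ of radius $(2\rho+1)t$, called its \emph{entry}, and a point $g(w)$ with
\[
E(w)[g(w),(\rho+1)t]=w[0,(\rho+1)t].
\]
Moreover, the patterns $w$ can be divided into \emph{rich} and \emph{poor} ones so that
\begin{itemize}
\item[(i)] the rich patterns have at most $p(4\rho t+1)/t^d$ different entries;
\item[(ii)] for every $x\in\cS$ and every cube $Q$ of side $N\ge t$, the poor windows of $x$ centered in $Q$ have $O((N/t)^{d-1}t^{2/3})$ different entries.
\end{itemize}
\end{lemma}

We call the lines parallel to the first axis \emph{columns}.

\begin{lemma}\label{l:mesh}
Let pairs (source, target) be given in $B_N$, with the sources in distinct columns and the targets in distinct columns. The pairs can be joined by paths in $B_N$ so that each point is on $O(1)$ paths. The constant depends only on $d$.
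\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:sofic}]
Choose $\gamma>2$ with $\gamma d(d-1)<2d(d-1)+\epsilon$, and take $\sigma_j$ from Lemma~\ref{l:layers}. In layer $j$ we write $t=2^j$ and $\tau=t/\sigma_j$. So a $t$-cube has $\tau$ processors per side. The first layer $j_0$ will be large.

\smallskip
\underline{Stage 1: the system.}
As in Section~\ref{s:prelim}, compute a list $\cL_j$ of $2^{O(j)}$ patterns of radius $(2\rho+1)t$ that includes all admissible ones. Remove those that contain one of the first $j$ forbidden patterns of $\cS$. We identify a listed pattern with its index, and we give its cells non-negative coordinates.

A \emph{name} is a pair $(E,a)$, where $E\in\cL_j$ and $a$ is a cell of $E$. It is \emph{correct} for a $t$-cube if $x$ has on this cube the pattern that $E$ has on $a+B_t$. A \emph{fact} is a quadruple $(E,g,E',g')$ such that $E\in\cL_{j+1}$, $E'\in\cL_j$, and the cubes $g+B_{2t}$ in $E$ and $g'+B_{2t}$ in $E'$ exist and carry the same pattern. We can compute a list of all facts of layer $j$, padded by repetitions to length $2^{W_0j}$ for a constant $W_0$.

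The advice of a processor whose corner has coordinates $y$ consists of $t$, $y\bmod t$, $y\bmod2t$, and one fact. Along each column of processors, these facts run periodically through the whole list. Each processor also holds a name and a fixed number of \emph{records}. A record is a quadruple together with a counter. The rule has three parts.
\begin{enumerate}
\item Neighbors in the same $t$-cube hold the same name.
\item Let a processor hold the name $(E',a')$, and let the processor containing it in the next layer hold $(E,a)$. Put $\delta=(y\bmod2t)-(y\bmod t)$. Then the first processor has a record with a quadruple $(E,g,E',g')$ such that $a+\delta-g=a'-g'\in B_t$.
\item The quadruple of each record is the advised fact, or else a neighbor has a record with the same quadruple and a smaller counter.
\end{enumerate}
The base condition says that the names in layer $j_0$ are correct.

\smallskip
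\underline{Stage 2: a certificate implies $x\in\cS$.}
By part 3, all recorded quadruples are facts. By part 1, each $t$-cube has one name. Suppose the names of the $t$-cubes are correct. By part 2, the child at offset $\delta$ of a $2t$-cube named $(E,a)$ carries the pattern of $E$ on $a+\delta+B_t$. So the name of the $2t$-cube is correct too.

By induction, no $2^j$-cube contains any of the first $j$ forbidden patterns. If no component of the phase is in $\Z$, every finite set lies in a $2^j$-cube for all large $j$. Hence $x\in\cS$.

\smallskip
\underline{Stage 3: choosing the names.}
Now fix $x\in\cS$ and a phase. Call a name $(E,a)$ \emph{good} for the $t$-cube with corner $v$ if
\begin{itemize}
\item $E$ is the entry of a window of $x$ centered within distance $t$ of $v$, and
\item $E[a,\rho t]=x[v,\rho t]$.
\end{itemize}
Every cube has a good name, and good names are correct.

Let $(E,a)$ be good for a $2t$-cube with corner $v$, and consider its child with corner $v+\delta$. Write $a+\delta=g+u$ with $g\in t\Z^d$ and $u\in B_t$. The point $v+\delta-u$ is within distance $t$ of $v$, so
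\[
w:=x[v+\delta-u,(2\rho-1)t]=E[g,(2\rho-1)t].
\]
The name $(E(w),g(w)+u)$ is then good for the child. We say that the child \emph{requests} the fact $(E,g,E(w),g(w))$, which satisfies part 2 of the rule. This fact is determined by $E$ and $g$, and $g$ takes $O(1)$ values.

We can start from good names in an arbitrarily high layer and proceed downwards. By compactness, all cubes of all layers have good names related in this way.

Call a request rich or poor according to the window that provides the entry of the parent. We apply Lemma~\ref{l:entries} with $2t$ in place of $t$. For large $j$:
\begin{itemize}
\item the total number of facts in rich requests is $O(p(8\rho t+1)/t^d)$, which is at most $\tau^{d(d-1)}$ by the choice of $\gamma$;
\item in a cube with $N\ge\tau$ processors per side, the number of facts in poor requests is $O((N/\tau)^{d-1}t^{2/3})$, which is at most $N^{d-1}t^{-1/4}$.
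\end{itemize}

\smallskip
\underline{Stage 4: connecting the requests to the advice.}
We work in the grid of processors of layer $j$ and treat the rich and the poor requests separately. For each family we choose powers of two $\tau=N_0<N_1<\dots<N_r$, with $r=O(1)$ and $\log N_r=O(j)$, such that
\begin{itemize}
\item for $k<r$, at most $N_k^d/N_{k+1}$ facts are requested in an aligned cube of side $N_k$;
\item at most $N_r^{d-1}$ facts are requested in the whole grid.
\end{itemize}
For the rich family take $r=1$ and $N_1=\tau^d$; a cube of side $N_0$ makes only one request. For the poor family take $N_{k+1}=2^{\lfloor j/4\rfloor}N_k$, and stop when $N_r^{d-1}\ge2^{W_0j}$.

In each aligned cube of side $N_k$, give each fact requested there a processor, called its \emph{$k$-port}. For $k<r$, we place the $k$-ports inside each aligned cube of side $N_{k+1}$ in distinct columns. This is possible because $N_{k+1}/N_k$ small cubes share $N_k^{d-1}$ columns. For $k=r$, we give different facts different columns and use the same positions in every cube.

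Inside each aligned cube of side $N_{k+1}$, join the $k$-ports of each fact in a chain that ends at its $(k+1)$-port. We apply Lemma~\ref{l:mesh} once to the last links of the chains and once to the other links.

Now record each fact in three places: in all processors of the $t$-cubes that request it, along its chains, and along the whole infinite columns of its $r$-ports. Each processor receives $O(1)$ records. Unused records are filled with the advised fact.

Every processor holding a fact is connected, through processors holding it, to one whose advice is this fact. A shortest such path has length at most $N_r^d+2^{W_0j}$. We use its length as the counter. All registers now have $O(j)$ bits and all constraints hold, so Lemma~\ref{l:layers} applies.
\end{proof}

\section{Conclusion}

For polynomial block complexity, Theorems~\ref{th:main} and~\ref{th:io} determine, up to a constant factor, how much time-bounded Kolmogorov complexity an effective shift can force. They also show that the answer has the same order for every sufficiently large computable time bound, starting from a polynomial one.

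The least block complexity of an effective non-sofic shift is now known up to a power of the logarithm, but not exactly. In the plane the remaining factor is $\log^{2+\epsilon}n$. By Corollary~\ref{cor}(b), an example with $O(n^4/\log^2n)$ patterns would need an obstacle other than the incompressibility of its patterns.

\begin{problem*}
Is every effective shift on $\Z^2$ with block complexity $O(n^4/\log^2n)$ sofic?
\end{problem*}

\appendix

\section{Proof of Lemma~\ref{l:layers}}

\underline{Stage 1: addresses.}
Choose an integer $b\ge2$ and a power of two $\beta$ with $\max\{b^2+2,\,d+1\}\le\beta\le b^\gamma$. We write two-adic integers in base $\beta$, least significant digit first. Call the digits $1,\dots,b^2$ \emph{ordinary}, and identify them with the pairs in $\{1,\dots,b\}\times\{0,\dots,b-1\}$. The digits $0$ and $\beta-1$ are not ordinary. A number $z$ is \emph{regular} if it has a non-ordinary digit, and then $\lambda(z)$ denotes the first such digit.

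Suppose that $\lambda(z)=0$ and that this digit is preceded by $l\ge1$ ordinary digits. Their first components write a number $j$ in base $b$ with the digits $1,\dots,b$. Their second components write a number $h<b^l$ in the usual way. We call $(j,h)$ the \emph{address} of $z$.

Each $j\ge1$ has exactly one such numeral. Its length $l=l(j)$ satisfies $b^{l-1}\le j\le2b^l$. The numbers with address $(j,h)$ form one residue class modulo
\[
\sigma_j:=\beta^{\,l(j)+1}=O(j^\gamma).
\]

\smallskip
\underline{Stage 2: running the system.}
For each $h<b^{l(j)}$, a processor of layer $j$ has exactly one cell all of whose coordinates have address $(j,h)$. We call this cell its \emph{node} $h$. It stores the $h$-th digit of each register in base $2^{2bW}$. We require the digits with $h\ge b^{l(j)-1}$ to be zero. This leaves room for all numbers below $2^{Wj}$. It also ensures that the non-zero digits of layer $j+1$ have indices below $b^{l(j)}$.

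A finite automaton reading these digits in parallel can evaluate the rule. Let node $h$ store the state of this automaton at step $h$. It then has to communicate only with node $h+1$ of its own processor, and with node $h$ of the neighboring processors and of the containing processor.

Call the pairs of addresses $\{(j,h),(j,h+1)\}$ and $\{(j,h),(j+1,h)\}$ \emph{links}. Color a link by its type and by the parity of $h$ or $j$, respectively. Links of the same color are then disjoint. The \emph{grid} of a link is the set of cells all of whose coordinates have addresses in this link. It is a product of $d$ periodic sets, so we may view it as a copy of $\Z^d$. Nodes that have to communicate are at a bounded distance in one of the grids.

Since $d\ge2$, a line parallel to an axis meets at most one grid of each color. Suppose that the cells of the grids of each color are marked. Then one wire per color on every line, constant between consecutive marked cells, lets each grid simulate any fixed local constraints.

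The remaining information needed by these constraints depends on one coordinate at a time. We give a coordinate with address $(j,h)$ a \emph{label} that consists of:
\begin{itemize}
\item the $h$-th digits of the advice for this axis;
\item flags for $j<j_0$, $j=j_0$, $h=0$, $h=b^{l(j)}-1$, and $h\ge b^{l(j)-1}$;
\item for each of its links, the color and which end of the link the address is;
\item for each of its links and each layer $j'$ of that link, whether this is the first coordinate of the grid in its aligned interval of length $\sigma_{j'}$.
\end{itemize}
Regular coordinates without an address get an empty label. There are finitely many labels, and the label of a regular number is computable from finitely many of its digits. Layers below $j_0$ are left idle. The base condition has a bounded range. So, given the marks and the labels, being a certificate is a constraint of finite type.

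\smallskip
\underline{Stage 3: marks and labels.}
A finite automaton reading the digits of $z$ and $z'$ in parallel can decide whether their addresses are equal, and whether they form a link of a given color. Indeed, it only has to test equality, increment and parity. Linked addresses differ in length by at most one. So we may assume that the answers are final two steps after the first non-ordinary digit of either number. The automaton also retains $\lambda(z)$ and $\lambda(z')$ once it has read them.

Let $\mathcal M$ be the finite set of maps from the states of this automaton to themselves. Define a $\beta\times\beta$ substitution $s$ on $\mathcal M$. The letter of $s(\varphi)$ at position $(\delta,\delta')$ is the transition on this pair of digits, followed by $\varphi$. Then the letter of $s^k(\varphi)$ at $(z,z')$ is the transition on the first $k$ pairs of digits of $(z,z')$, followed by $\varphi$.

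By the theorem of Mozes, $s$ generates a sofic shift. By compactness, each of its configurations has a phase for which all $\beta^k$-squares are of the form $s^k(\varphi)$, and all phases occur. Applying the letter of a cell to the initial state gives the correct answers whenever at least one coordinate is regular. It also gives $\lambda$ of each regular coordinate.

For every pair of axes we superimpose a copy of this shift, constant along the other axes. For every axis we also superimpose a sequence, constant along the other axes, of the following kind: for some two-adic $\zeta$, it shows $\lambda(y+\zeta)$ and the label of $y+\zeta$ at every $y\in\Z$ for which $y+\zeta$ is regular. These sequences form the projection of an effectively closed compact set, hence an effective shift. So this component is sofic, by \cite{as13,drs}.

We require all components to show the same value of $\lambda$ for each axis. This forces their phases to agree. Indeed, let $\zeta$ and $\zeta'$ first differ in digit number $k$. Choose $y\in\Z$ such that the earlier digits of $y+\zeta$ are ordinary, its digit $k$ is $0$, and digit $k+1$ of $y+\zeta'$ is $\beta-1$. Both numbers are regular, and $\lambda(y+\zeta)=0\ne\lambda(y+\zeta')$.

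A cell is marked with a color if all its coordinates have addresses in links of this color, and any two of these addresses are equal or form such a link. This is read from the components. The marks are correct at every cell with at least one regular coordinate, and so along every line that meets a grid. False marks elsewhere can only add constraints. Thus every valid decoration of $x$ contains a certificate for its phase.

\smallskip
\underline{Stage 4: excluding integer phases.}
Let $\eta=\sum_{k\ge0}\beta^{2k}$. For $1\le\kappa\le d$, the number $\kappa\eta$ has digits $\kappa,0,\kappa,0,\dots$, so it is not in $\Z$. We superimpose $d+1$ copies of the construction over the same $x$. For each axis we require their phases to be $\zeta,\zeta+\eta,\dots,\zeta+d\eta$ for some $\zeta$. To do this, we use one effective shift of $(d+1)$-tuples of sequences for that axis.

Each axis gives an integer component to at most one copy. So some copy has a phase with no integer component, and (ii) gives $x\in\cS$.

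Conversely, let $x\in\cS$ and take $\zeta=0$ for all axes. All numbers $y+\kappa\eta$ with $y\in\Z$ and $0\le\kappa\le d$ are regular. Hence all marks and labels are correct, and (i) provides a valid decoration. So $\cS$ is a letter-to-letter image of a sofic shift. \qed

\section{Proof of Lemma~\ref{l:entries}}

\underline{Rich patterns.}
Call $w$ \emph{rich} if it occurs with center $y$ in some $x\in\cS$ so that the $t^d$ windows $x[y+z,2\rho t]$, $z\in B_t$, are pairwise different. Choose a maximal family of such pairs $(x,y)$ whose sets of windows are pairwise disjoint. It has at most $p(4\rho t+1)/t^d$ members.

By maximality, every rich $w$ is contained in one of the windows of some chosen pair $(x,y)$. So $w$ occurs in $x[y,(2\rho+1)t]$. We take this pattern as $E(w)$, and the center of the occurrence as $g(w)$. This gives (i).

\smallskip
\underline{Poor patterns.}
Put $L=2d^2$, so that $\rho=2L+2$. A \emph{type} is an admissible pattern of radius $(3L+3)t$. A \emph{cluster} is the set of types that occur, in one configuration of $\cS$, with centers in one cube of side $t$. There are $O(t^{d^2})$ types and $O(t^{d^2})$ clusters.

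Let $A_0$ be the set of all types. Given $A_l$, choose $A_{l+1}\subseteq A_l$ with $|A_{l+1}|\le t^{-1/2}|A_l|$ that meets every cluster containing more than $t^{2/3}$ elements of $A_l$. Such a set exists for large $t$. Indeed, keep each element independently with probability $t^{-1/2}/2$. The size bound holds with probability at least $1/2$. Some such cluster is missed with probability $O(t^{d^2})\exp(-t^{1/6}/2)$. For large $t$, the set $A_{L+1}$ is empty.

For a poor $w$, take the largest $l\le L$ such that a type from $A_l$ occurs in $w$ with center $z$ within distance $lt$ of $0$. Fix one such $z$. All these windows fit in $w$, because $4L+3=2\rho-1$. Let $E(w)$ be a fixed admissible extension of the chosen type, with the same center, and let $g(w)=-z$. The required equality holds because $(3L+3)-L=\rho+1$.

It remains to prove (ii). Let a poor $w$ occur in $x$ with center in $Q$, and let $y\in Q$ be the lexicographically first such center. As $w$ is poor, $x[y+z,2\rho t]=x[y+z',2\rho t]$ for some $z\ne z'$ in $B_t$. So $w$ also occurs at $y+(z-z')$ and at $y-(z-z')$. One of these points precedes $y$, so it is outside $Q$. Hence $y$ is within distance $t$ of the boundary of $Q$.

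The center of the type chosen for this occurrence therefore lies in one of $O((N/t)^{d-1})$ aligned cubes of side $t$ near the boundary. All points of that cube are within distance $(l+1)t$ of $y$. By the choice of $l$, the cluster of the cube misses $A_{l+1}$. So it contains at most $t^{2/3}$ elements of $A_l$. Summing over the cubes and over $l\le L$ gives (ii). \qed

\section{Proof of Lemma~\ref{l:mesh}}

Extend the map from the source columns to the target columns to a permutation of the set $\{0,\dots,N-1\}^{d-1}$ of all columns.

By K\H{o}nig's edge-coloring theorem, a permutation of a finite product $X\times Y$ is a composition of three permutations. The first and the last change only the $X$-coordinate, and the middle one changes only the $Y$-coordinate. By induction, our permutation is a composition of $2d-3$ permutations, each of which changes a single coordinate.

We carry them out one at a time. To change coordinate $i\ge2$, a path moves along its current column to the point with $y_1=y_i$. It then moves parallel to axis $i$ to its new column. In such a step, each column and each line parallel to axis $i$ is used by at most one path. After the last step, each path moves along its column to its target. \qed

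\end{document}
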